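\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{defi}[teo]{Definition}
\newtheorem{ques}[teo]{Question}
\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}_2}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Dih}{\mathrm{Dih}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ag}{\alpha_\gamma}

\title{The optimal bound on Hilbertian compression\\ from the return probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Gournay, a group whose return probability is at least $\exp(-Cn^\gamma)$ has equivariant Hilbertian compression exponent at least $(1-\gamma)/(1+\gamma)$. This is shown to be the optimal exponent for every $\gamma\in[1/3,1)$, which solves a problem of Brieussel \& Zheng in that range. The extremal groups are solvable and residually finite, and they embed no better in any $L^p$, $p<\infty$. They are built from error-correcting codes.

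For $\gamma>1/3$, the compression functions guaranteed by the return probability are determined up to a factor $(\ln t)^{(1-\gamma)/(1+\gamma)}$, and the exponent need not be attained. The same groups violate the Gaussian off-diagonal estimate, including in the Liouville range $\gamma<1/2$.
\end{abstract}

\section{Introduction}

Let $G$ be an infinite group with a finite symmetric generating set $S$ and word length $|\cdot|$. Let $P=\frac12(\delta_e+\mathbf 1_S/|S|)$ be the step of the lazy random walk, and let $P^{(n)}$ be its law at time $n$. Write $\overline\gamma(G)$ and $\underline\gamma(G)$ for the upper and lower exponents of $-\ln P^{(n)}(e)$. Write $\alpha(G)$ for the equivariant Hilbertian compression exponent and $\alpha_p^*(G)$ for the (non-equivariant) $L^p$-compression exponent. These notions are recalled in \S\ref{sdefi}. Put
\[
\ag=\frac{1-\gamma}{1+\gamma}.
\]

\begin{teo}\label{tmain}
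For every $\gamma\in[\frac13,1)$,
\[
\min\{\alpha(G)\mid \overline\gamma(G)\le\gamma\}=\ag .
\]
The minimum is attained by a residually finite solvable group $G_\gamma$. This group satisfies $\underline\gamma(G_\gamma)=\overline\gamma(G_\gamma)=\gamma$, and $\alpha_p^*(G_\gamma)=\ag$ for all $p\in[1,\infty)$.
\end{teo}

The inequality $\alpha(G)\ge\ag$ is the main theorem of Gournay \cite[Theorem 1.1]{Gou}. It improved the bound $(1-\gamma)/2$ of Tessera \cite[Proposition 15]{Tes}. No group with $0<\gamma<1$ seems to have been known to meet it. For instance, the diagonal products of Brieussel \& Zheng \cite[Figure 1]{BZ} go down to $\alpha=\frac23$ when $\gamma=\frac13$, and have $\alpha=(1-\gamma)/2\gamma$ when $\gamma>\frac13$. These authors asked for the sharp lower bound on $\alpha$ in terms of $\gamma$, and for groups attaining it \cite[Problem 9.3]{BZ}.

A group of exponential growth has $\underline\gamma\ge\frac13$ (Varopoulos, see \cite[(14.5)]{Woe}), and Austin \cite{Aus} found amenable groups with $\alpha=0$. So Theorem \ref{tmain} completes the answer for groups of exponential growth.

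Since the exponent cannot be raised, a stronger theorem has to concern compression functions. The compression function of a Lipschitz map $F$ is
\[
\rho_F(t)=\inf\{\|F(x)-F(y)\|\mid |x^{-1}y|\ge t\}.
\]
The next two results give a sufficient condition and a necessary condition of the same shape.

\begin{teo}\label{tlow}
Assume $P^{(n)}(e)\ge e^{-Cn^\gamma}$ for all $n\geq1$, where $0<\gamma<1$. Let $\rho:[1,\infty)\to[0,\infty)$ be non-decreasing, with
\[
\int_1^\infty\Big(\frac{\rho(t)}{t^{\ag}}\Big)^2\frac{dt}{t}<\infty .
\]
Then $G$ has a Hilbertian cocycle $b$ with $\rho_b\ge\rho$.
\end{teo}

\begin{teo}\label{tup}
Let $\gamma\in[\frac13,1)$. Put $\psi(t)=(t\ln t)^{\ag}$ if $\gamma>\frac13$, and $\psi(t)=t^{1/2}$ if $\gamma=\frac13$. There is an infinite, finitely generated, residually finite group $G_\gamma$, solvable of derived length at most $4$, with the following properties.
\begin{enumerate}\renewcommand{\labelenumi}{{\bf(\alph{enumi})}}
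\item For $n\ge2$, $-\ln P^{(n)}(e)\le Cn^\gamma$ if $\gamma>\frac13$, and $-\ln P^{(n)}(e)\le Cn^{1/3}(\ln n)^{2/3}$ if $\gamma=\frac13$.
\item For each $p\in[1,\infty)$ there is a $C_p$ such that every $1$-Lipschitz map $F:G_\gamma\to L^p$ satisfies $\rho_F(t)\le C_p\,\psi(t)$ for all $t\ge2$.
\item Every Lipschitz map $F$ from $G_\gamma$ to a Hilbert space satisfies
\[
\int_2^\infty\Big(\frac{\rho_F(t)}{\psi(t)}\Big)^2\frac{dt}{t}<\infty .
\]
\end{enumerate}
\end{teo}

For example, let $\gamma>\frac13$ and consider $t^{\ag}(\ln t)^{-\lambda}$ for large $t$. The hypothesis of Theorem \ref{tlow} guarantees this compression when $\lambda>\frac12$, and it does not when $\lambda\le\frac12-\ag$. In particular it does not guarantee $t^{\ag}$. The compression function indicated in \cite[\S3]{Gou}, after the proof of the main theorem, must therefore be read with some loss.

The better bound $\alpha\ge1-\gamma$ is obtained in \cite{Gou} under the off-diagonal hypothesis
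\[\tag{OD}\label{OD}
P^{(n)}(g)\le C\,P^{(n)}(e)\,e^{-c|g|^2/n}.
\]
The groups of \cite{BZ} show that \eqref{OD} can fail when $\gamma>\frac12$. For $\gamma<\frac12$ the group is Liouville, by Saloff-Coste \& Zheng \cite{SCZ} (see also Peres \& Zheng \cite{PZ}). The estimate fails there too.

\begin{cor}\label{cod}
Let $\gamma\in[\frac13,1)$. In any Cayley graph of $G_\gamma$ there is a $c>0$ such that, for every large $n$, some element $g$ satisfies
\[
|g|\ge c\,n^{(1+\gamma)/2}/\ln n\qquad\text{and}\qquad P^{(n)}(g)\ge\tfrac12P^{(n)}(e).
\]
\end{cor}

By the Carne--Varopoulos bound \eqref{eCV}, the exponent $(1+\gamma)/2$ is the largest possible.

\medskip
\textbf{The construction:} Take about $d$ lamps with values in $\zz/4k$. Turning one lamp by $2k$ costs $2k$ steps, and this cost cannot be shared between lamps. The half-turns form a cube $\ff^d$. Dividing this cube by a suitable code creates a central involution $\zeta$ of length about $kd$. The dual distance of the code forces every $1$-Lipschitz cocycle to have norm $O(k)$ at $\zeta$. Meanwhile, the random walk only pays for the entropy of the lamps, which is about $d\ln k$, and it only pays from scale $k$ on. The choice $d\ln k\approx k^{2\gamma/(1-\gamma)}$ gives the exponent $\ag$.

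\medskip
\textbf{Sources:} Theorem \ref{tlow} is a modest refinement of \cite{Gou}: it uses the test functions of that paper, with the scales summed as in \cite{Tes}. The main new content is Theorem \ref{tup}, which also draws on earlier ideas. Quotients of cubes by codes were shown to embed badly by Khot \& Naor \cite{KN}, and were placed inside solvable groups by Austin \cite{Aus}. Diagonal products in which the generators are put far apart are due to Brieussel \& Zheng \cite{BZ}. Good self-dual dihedral codes are due to Bazzi \& Mitter \cite{BM}, and concatenation to Forney \cite{For}. Lemma \ref{lgap} uses the spectral measure method from relative property (T) (see Shalom \cite{Sha}). The passage to $L^p$ by the Mazur map is as in Bader, Furman, Gelander \& Monod \cite{BFGM}.

\medskip
\textbf{What is not proved:} The range $0<\gamma<\frac13$ is not settled. A group in that range is either virtually nilpotent, and then $\alpha=1$, or of intermediate growth. No example of the second kind seems to be known. Also, a factor $(\ln t)^{\ag}$ separates Theorems \ref{tlow} and \ref{tup}, and at $\gamma=\frac13$ the bound (a) carries a logarithm. See \S\ref{stab}.

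\section{Definitions and preliminary results}\label{sdefi}

Banach spaces are real. The letters $C$ and $c$ denote positive constants which may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

\subsection{Compression}

The exponent of a Lipschitz map $F$ is the supremum of the $a\in[0,1]$ such that $\rho_F(t)\ge ct^a$ for some $c$ and all large $t$ (it is $0$ if there is no such $a$). The supremum of the exponents of Lipschitz maps $G\to L^p$ is $\alpha_p^*(G)$.

A cocycle for an orthogonal representation $\pi$ is a map $b$ such that $b(xy)=b(x)+\pi(x)b(y)$. It satisfies $\|b(x)-b(y)\|=\|b(x^{-1}y)\|$, so its Lipschitz constant is $\max_{g\in S}\|b(g)\|$. The supremum of the exponents of cocycles is $\alpha(G)$. Since $\ell^2$ embeds isometrically in $L^p$, one has $\alpha(G)\le\alpha^*_p(G)$. Right translations are written $R_gf(x)=f(xg)$.

Two standard facts will be used.
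\begin{itemize}
\item (Gromov, see \cite[Proposition 4.4]{CTV}.) If $G$ is amenable and $F$ is a Lipschitz map from $G$ to a Hilbert space, there is a cocycle $b$ with $\|b(g)\|\ge\rho_F(|g|)$ for all $g$.
\item (See \cite[Theorem 9.1]{BL}.) For $1\le p<\infty$, the Mazur map $f\mapsto\operatorname{sgn}(f)|f|^{p/2}$ is uniformly continuous from the unit sphere of $L^p(\Omega)$ to that of $L^2(\Omega)$. The modulus of continuity depends only on $p$.
\end{itemize}

\subsection{Return probability}

Put $\Phi(n)=-\ln P^{(2n)}(e)$. The exponents $\overline\gamma$ and $\underline\gamma$ are the $\limsup$ and the $\liminf$ of $\ln\Phi(n)/\ln n$. The walk is lazy, so the operator $\mathsf P=\sum_gP(g)R_g$ on $\ell^2G$ has spectrum in $[0,1]$. In particular $P^{(n)}(e)$ is non-increasing.

For two generating sets one has $\Phi_1(n)\le\Phi_2(Cn)+C$, by Pittet \& Saloff-Coste \cite[Theorem 1.2]{PSC1}. Hence it is enough to prove Theorem \ref{tup} for one generating set. The Carne--Varopoulos bound \cite{Car} reads
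\begin{equation}\label{eCV}
P^{(n)}(g)\le2e^{-|g|^2/2n}.
\end{equation}

\subsection{Codes}

For $v,\chi\in\ff^Y$, let $\wt(v)$ be the number of non-zero coordinates of $v$, and let $\chi\cdot v=\sum_y\chi(y)v(y)$.

\begin{defi}
A \emph{$\delta$-code} on a finite set $Y$ is a subspace $D\subset\ff^Y$, together with a non-zero linear form $\sigma:D\to\ff$, such that
\begin{enumerate}\renewcommand{\labelenumi}{{\rm(C\arabic{enumi})}}
\item $\wt(v)\ge\delta|Y|$ for every $v\in D$ with $\sigma(v)=1$;
\item $\wt(\chi)\ge\delta|Y|$ for every $\chi\in\ff^Y$ which \emph{represents} $\sigma$, meaning that $\chi\cdot v=\sigma(v)$ for all $v\in D$.
\end{enumerate}
It is \emph{invariant} under a permutation of $Y$ if that permutation preserves $D$ and $\sigma$.
\end{defi}

(These are the data of a one-qubit quantum code in the sense of Calderbank \& Shor \cite{CS}.)

Let $Y_\ell=\zz/\ell\times\{0,1\}$. The two involutions $(x,\nu)\mapsto(-x,1-\nu)$ and $(x,\nu)\mapsto(1-x,1-\nu)$ generate a dihedral group $\Dih_\ell$ of order $2\ell$, which contains the rotation $(x,\nu)\mapsto(x+1,\nu)$. Any two points of $Y_\ell$ are related by a product of at most $\ell$ of these involutions. The next lemma is a variant of a result of \cite{BM}.

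\begin{lem}\label{lcode}
If $\ell=3^i$ with $i\ge0$, then $Y_\ell$ carries a $\Dih_\ell$-invariant $\frac1{200}$-code.
\end{lem}
\begin{proof}
Let $\mathcal R=\ff[T]/(T^\ell-1)$, with the involution $\bar f(T)=f(T^{-1})$. Identify $\ff^{Y_\ell}$ with $\mathcal R^2$. The group $\Dih_\ell$ is then generated by $(f,g)\mapsto(Tf,Tg)$ and $(f,g)\mapsto(\bar g,\bar f)$. For $\theta\in\mathcal R$ with $\theta\bar\theta=1$, put
\[
D=\{(f,\theta f)\mid f\in\mathcal R\},\qquad\sigma(f,\theta f)=f(1).
\]
Since $\theta\bar\theta=1$ and $\theta(1)=1$, both $D$ and $\sigma$ are invariant. A pair $(\chi_0,\chi_1)$ is orthogonal to $D$ if and only if $\chi_0=\bar\theta\chi_1$. Thus $D^\perp=D$.

The element $\theta$ is chosen as follows. As $2$ is a primitive root modulo every power of $3$, one has $\mathcal R=\mathbb K_0\times\dots\times\mathbb K_i$, where $\mathbb K_j$ is the field generated by a root of unity of order $3^j$. For $j\ge1$ this field has degree $2\cdot3^{j-1}$, and the bar is its automorphism of order two. So it has $2^{3^{j-1}}+1$ elements with $\theta_j\bar\theta_j=1$. Take $\theta$ uniformly at random.

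The \emph{level} of a non-zero pair $(f,g)$ is the largest $j$ for which its component $(f_j,g_j)\in\mathbb K_j^2$ is non-zero. A pair of level $j\ge1$ lies in $D$ only if $f_j\neq0$ and $\theta_j=g_j/f_j$. This has probability at most $2^{-3^j/3}$.

A pair of level $j$ is annihilated by $T^{3^j}-1$, so it is the repetition of a word of length $2\cdot3^j$. If its weight is at most $|Y_\ell|/100$, then $2\cdot 3^j\ge100$, so $j\ge4$. The binary entropy of $\frac1{100}$ is less than $\frac1{12}$, so there are at most $2^{3^j/6}$ such pairs of level $j$. Since $\sum_{j\ge4}2^{-3^j/6}<1$, there is a $\theta$ for which every non-zero element of $D$ has weight greater than $|Y_\ell|/100$. This gives (C1).

If $\chi$ represents $\sigma$, so does $T\chi$. Hence $\chi+T\chi\in D^\perp=D$. If this element is non-zero, then $2\wt(\chi)>|Y_\ell|/100$. If it is zero, then $\chi$ is non-zero and constant on each half of $Y_\ell$, so $\wt(\chi)\ge|Y_\ell|/2$. This gives (C2).
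\end{proof}

\begin{lem}\label{lconc}
Assume $Y$ carries an $E$-invariant $\delta$-code and $Y'$ carries an $E'$-invariant $\delta'$-code. Then $Y'\times Y$ carries a $\delta\delta'$-code which is invariant under $E'$ acting on the first coordinate, and under $E$ acting on any single block $\{y'\}\times Y$.
\end{lem}
\begin{proof}
Let $(D,\sigma)$ and $(D',\sigma')$ be the two codes. For a vector $v$ all of whose blocks $v_{y'}$ lie in $D$, put $\Sigma v=(\sigma(v_{y'}))_{y'\in Y'}$. Let $D''=\Sigma^{-1}(D')$ and $\sigma''=\sigma'\circ\Sigma$. The invariance is clear, and $\Sigma:D''\to D'$ is onto.

If $\sigma''(v)=1$, then at least $\delta'|Y'|$ blocks have $\sigma(v_{y'})=1$. Each of them has weight at least $\delta|Y|$. This is (C1).

Let $\chi$ represent $\sigma''$. A vector of $\ker\sigma$ placed in a single block lies in $\ker\sigma''$. So the block $\chi_{y'}$ induces on $D$ the form $\chi'(y')\,\sigma$, for some $\chi'(y')\in\ff$. Then $\chi\cdot v=\chi'\cdot\Sigma v$ on $D''$, so $\chi'$ represents $\sigma'$. Therefore at least $\delta'|Y'|$ blocks of $\chi$ represent $\sigma$. This gives (C2).
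\end{proof}

\section{The lower bound}\label{slow}

The following lemma is the argument of \cite[\S3]{Gou}, carried out at a single scale.

\begin{lem}\label{lone}
For each $n\ge1$ there is a $1$-Lipschitz cocycle $b_n:G\to\ell^2G$ such that
\[
\|b_n(g)\|^2\ge\frac{n}{2|S|\Phi(n)}\qquad\text{whenever}\qquad|g|^2\ge4n\big(\Phi(n)+\ln4\big).
\]
\end{lem}
\begin{proof}
Let $b(g)=R_gP^{(n)}-P^{(n)}$. By symmetry of $P$,
\[
\|b(g)\|^2=2\big(P^{(2n)}(e)-P^{(2n)}(g)\big).
\]
For $g$ as in the statement, \eqref{eCV} gives $P^{(2n)}(g)\le\frac12P^{(2n)}(e)$. Hence $\|b(g)\|^2\ge P^{(2n)}(e)$.

The numbers $P^{(j)}(e)$ are the moments of a probability measure on $[0,1]$. By Jensen's inequality, $P^{(2n+1)}(e)\ge P^{(2n)}(e)\,e^{-\Phi(n)/2n}$. Therefore
\[
\sum_{g\in S}\|b(g)\|^2=4|S|\big(P^{(2n)}(e)-P^{(2n+1)}(e)\big)\le2|S|\,P^{(2n)}(e)\,\frac{\Phi(n)}n .
\]
Divide $b$ by the square root of the right-hand side.
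\end{proof}

\begin{proof}[Proof of Theorem \ref{tlow}]
Here $\Phi(n)\le Cn^\gamma$. For $j\ge j_0$, apply Lemma \ref{lone} with $n_j=\lfloor c\,4^{j/(1+\gamma)}\rfloor$, where $c$ is small and $j_0$ is large. It gives $\|b_{n_j}(g)\|\ge c'2^{j\ag}$ whenever $|g|\ge2^j$. By the integral condition, the weights $w_j=\rho(2^{j+1})2^{-j\ag}$ are square-summable. So $b=\bigoplus_{j\ge j_0}w_jb_{n_j}$ is a cocycle. If $2^j\le|g|<2^{j+1}$ with $j\ge j_0$, then $\|b(g)\|\ge c'\rho(|g|)$. To cover the finitely many remaining $g\ne e$, add the summand $g\mapsto R_g\delta_e-\delta_e$. Then rescale.
\end{proof}

\section{The extremal groups}\label{sgroup}

\subsection{Construction}

Fix $\gamma\in[\frac13,1)$ and put
\[
\kappa=\frac{3\gamma-1}{1-\gamma}\ge0,\qquad\text{so that}\qquad\gamma=\frac{1+\kappa}{3+\kappa}\quad\text{and}\quad\ag=\frac1{2+\kappa}.
\]
Let $h=\lceil3\kappa\rceil$, $N=3^{h+1}$ and $\delta=200^{-h-1}$. From now on, constants may depend on $\gamma$, but not on the index $s$ introduced next. That index is omitted when there is no ambiguity.

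For an integer $s\ge1$, let $k=k_s=3^s$ and $m=m_s=Nk$. If $h\ge1$, let $\ell$ be the largest power of $3$ such that $\ell^h\le\max(1,k^\kappa/s)$. If $h=0$, let $\ell=1$. Let $E=(\Dih_\ell)^h$ act coordinatewise on $Y=(Y_\ell)^h$, which is a point if $h=0$. Fix $y_0\in Y$. Then
\begin{equation}\label{esize}
\ell\le k^{1/3}\qquad\text{and}\qquad|E|=|Y|=(2\ell)^h\asymp\max(1,k^\kappa/s).
\end{equation}
Let $\su_2,\dots,\su_{2h+1}$ be the $2h$ standard involutions generating $E$. Any point of $Y$ is the image of $y_0$ under a product of at most $h\ell$ of them. By \eqref{esize}, one can fix $s_0\ge1$ so that, if $h\ge1$,
\begin{equation}\label{eszero}
2|Y|\exp\Big(-\frac{m\delta^2}{8h^2\ell^2}\Big)\le\frac1{8h}\qquad\text{for all }s\ge s_0 .
\end{equation}

Let $X=Y_m\times Y=\zz/m\times\{0,1\}\times Y$. The first coordinate of a point of $X$ is its \emph{site}. By Lemma \ref{lcode} and repeated use of Lemma \ref{lconc}, $X$ carries a $\delta$-code $(D,\sigma)$ which is invariant under $E\wr\zz/m$. Here $\zz/m$ shifts the sites, and the copy of $E$ at site $x$ acts on the last coordinate of $\{x\}\times\{0,1\}\times Y$.

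Put
\[
V=(\zz/4k)^X,\qquad Q=\big(\{\pm1\}\times E\big)\wr\zz/m .
\]
The group $Q$ acts on $V$ by signed permutations of the coordinates: the element $\su_1=-1$ at site $x$ changes the sign of all coordinates at that site. Let $\iota:\ff^X\to V$ be the injective homomorphism $v\mapsto2kv$. Sign changes act trivially on the image of $\iota$, so $\iota(\ker\sigma)$ is $Q$-invariant. Define the finite group
\[
\Gamma_s=\big(V/\iota(\ker\sigma)\big)\rtimes Q .
\]
It contains the normal subgroup $M_s=\iota(\ff^X)/\iota(\ker\sigma)$. This subgroup is generated by the classes $z_{x,\nu,y}$ of the images of the basis vectors of $\ff^X$. The set $\{\iota(v)\mid v\in D,\ \sigma(v)=1\}$ is a single $Q$-invariant coset of $\iota(\ker\sigma)$. So it defines a central involution $\zeta_s$ of $\Gamma_s$, which lies in $M_s$.

The group $\Gamma_s$ is generated by the following elements:
\begin{itemize}
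\item the shift $\tau$, conjugation by which sends site $x$ to site $x+1$;
\item for $\nu\in\{0,1\}$, the class $a_\nu$ of the basis vector of $V$ at $(0,\nu,y_0)$;
\item for $1\le i\le2h+1$, the element $u_i$ equal to $\su_i$ placed at site $ik$.
\end{itemize}
Note that $2h+1<N$.

\begin{defi}
$G=G_\gamma$ is the subgroup of $\prod_{s\ge s_0}\Gamma_s$ generated by the diagonal elements $\tau,a_0,a_1,u_1,\dots,u_{2h+1}$. The set $S$ consists of these elements and their inverses.
\end{defi}

The group $G$ is residually finite, and it is infinite because $\tau$ has infinite order. Since $E$ is metabelian, every $\Gamma_s$ has derived length at most $4$, and so does $G$. In particular $G$ is amenable.

\subsection{Long central involutions}

Identify $\Gamma_s$ with the $s$-th factor of the product. For $2\le i\le2h+1$ and $I\subset\{0,\dots,m-1\}$, put
\[
u_{i,I}=\prod_{x\in I}\tau^{x-ik}u_i\tau^{ik-x}\in G,
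\]
the product being taken in increasing order of $x$. The $s$-th coordinate of $u_{i,I}$ is $\su_i$ placed at every site of $I$. Let $K_s$ be the set of all the $u_{i,I}$ and all the $z_{x,\nu,y_0}\in M_s$.

\begin{lem}\label{llength}
For $s\ge s_0$, $M_s$ is a normal subgroup of $G$ and $\zeta_s$ is central in $G$. The elements of $K_s$ have length at most $4m$, whereas
\[
|\zeta_s|\ge2k\delta|X|\asymp k^2\max(1,k^\kappa/s).
\]
\end{lem}
\begin{proof}
Let $w=\tau^{-k}u_1\tau^{k}$ with $k=k_s$. In $\Gamma_{s'}$, this is the sign change at site $k_{s'}-k_s$. If $s'\ne s$, the $3$-adic valuation of $k_{s'}-k_s$ is at most $s'$, so this site is not $0$ modulo $m_{s'}$. Hence $w$ commutes with $a_\nu$ in every factor other than $\Gamma_s$, and it inverts $a_\nu$ in $\Gamma_s$. Consequently
\[
a_\nu^{k}\,w\,a_\nu^{-k}\,w^{-1}=z_{0,\nu,y_0}\in M_s .
\]
This word has length at most $8k$. Conjugating by $\tau^x$ with $|x|\le m/2$ gives $|z_{x,\nu,y_0}|\le8k+m\le4m$.

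The group $G$ projects onto $\Gamma_s$, and $E$ is transitive on $Y$. So $G$ contains all the $z_{x,\nu,y}$, and hence $M_s$. Normality and centrality follow from the same properties in $\Gamma_s$.

After cancelling consecutive powers of $\tau$, the word defining $u_{i,I}$ has at most $3m$ letters $\tau^{\pm1}$ and at most $m$ letters $u_i$. So $|u_{i,I}|\le4m$.

Finally, take a word representing $\zeta_s$ and evaluate it in $V\rtimes Q$. The result is $\iota(v)$ for some $v\in D$ with $\sigma(v)=1$. Right multiplication by $a_\nu^{\pm1}$ changes one coordinate of the $V$-component by $\pm1$. The other letters do not change that component. By (C1), $\iota(v)$ has at least $\delta|X|$ coordinates equal to $2k\in\zz/4k$. So the word has at least $2k\delta|X|$ letters. The order of magnitude follows from \eqref{esize}.
\end{proof}

\subsection{Return probability}

\begin{proof}[Proof of Theorem \ref{tup}(a)]
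Let $1\le r\le n$ be integers. Consider the words of length at most $n$ in which the exponent sum of $\tau$ in every prefix lies in $[-r,r]$. Let $A\subset G$ be the set of elements they represent.

Along the random walk, this exponent sum is a lazy simple random walk on $\zz$. Kill it outside $[-r,r]$. The function $\cos\frac{\pi x}{2r+2}$ is then a positive eigenfunction, maximal at $0$, with eigenvalue at least $\cos\frac\pi{2r+2}$. Hence
\[
P^{(n)}(A)\ge e^{-Cn/r^2}.
\]

An element of $A$ can be written $g\tau^x$ with $|x|\le r$. Here $g$ is a product of at most $n$ factors $\tau^yf^{\pm1}\tau^{-y}$, where $|y|\le r$ and $f\in\{a_0,a_1,u_1,\dots,u_{2h+1}\}$. The coordinates of $g$ are counted in two groups.

Suppose $k_s>2r$. The sites $y+ik_s$, for $|y|\le r$ and $0\le i\le2h+1$, are then pairwise distinct modulo $m_s$. Also $a_0$ and $a_1$ commute. So the elements $\tau^yf\tau^{-y}$ commute with each other in $\Gamma_s$. The coordinates of $g$ in all these factors are therefore determined by one list of $(2h+3)(2r+1)$ exponent sums, each lying in $[-n,n]$.

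For the remaining factors, \eqref{esize} gives
\[
\ln|\Gamma_s|\le|X|\ln(4k)+m\ln(2|E|)+\ln m\le C\big(k^{1+\kappa}+k\ln k\big).
\]
Sum this over the $s$ with $k_s\le2r$. Altogether, $\ln|A|\le C(r^{1+\kappa}+r\ln2n)$.

By the Cauchy--Schwarz inequality, $P^{(2n)}(e)=\|P^{(n)}\|_2^2\ge P^{(n)}(A)^2/|A|$. Thus
\[
-\ln P^{(n)}(e)\le\Phi(n)\le C\Big(\frac n{r^2}+r^{1+\kappa}+r\ln2n\Big).
\]
Take $r=\lceil n^{1/(3+\kappa)}\rceil$ if $\kappa>0$, and $r=\lceil(n/\ln n)^{1/3}\rceil$ if $\kappa=0$.
\end{proof}

\section{Upper bounds on compression}\label{sup}

\subsection{A spectral gap}

The action of $E$ on $Y$ is far from being an expander. This is compensated by the fact that its generators can be applied at all $m$ sites, with independent choices, in $O(m)$ steps.

\begin{lem}\label{lgap}
Let $s\ge s_0$, and let $\pi$ be an orthogonal representation of $G$ with $\pi(\zeta_s)=-\mathrm{Id}$. Then every vector $\xi$ satisfies
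\[
\max_{g\in K_s}\|\pi(g)\xi-\xi\|\ge\sqrt\delta\,\|\xi\|
\qquad\text{and}\qquad
\max_{g\in S}\|\pi(g)\xi-\xi\|\ge\frac{\sqrt\delta}{4m_s}\,\|\xi\| .
\]
\end{lem}
\begin{proof}
The second inequality follows from the first and Lemma \ref{llength}. For the first, let $\|\xi\|=1$ and let $\eps$ be the maximum over $K_s$. Suppose that $\eps<\sqrt\delta$.

The group $M_s$ is an elementary abelian $2$-group. So the Hilbert space is the orthogonal sum of subspaces $\mathcal H_\chi$ on which $z_{x,\nu,y}$ acts by $(-1)^{\chi(x,\nu,y)}$, where $\chi\in\ff^X$ is orthogonal to $\ker\sigma$. As $\pi(\zeta_s)=-\mathrm{Id}$, only those $\chi$ which represent $\sigma$ occur. Let $\mu(\chi)$ be the squared norm of the component of $\xi$ in $\mathcal H_\chi$. Then $\mu$ is a probability measure.

Regard the values of $\chi$ as the integers $0$ and $1$, and put
\[
\phi_\chi(y)=\frac1{2m}\sum_{x,\nu}\chi(x,\nu,y).
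\]
By (C2), the average of $\phi_\chi$ over $Y$ is at least $\delta$. On the other hand,
\[
\|\pi(z_{x,\nu,y_0})\xi-\xi\|^2=4\,\mu\{\chi\mid\chi(x,\nu,y_0)=1\},
\]
and averaging over $x$ and $\nu$ gives
\begin{equation}\label{esmall}
\int\phi_\chi(y_0)\,d\mu(\chi)\le\eps^2/4<\delta/4 .
\end{equation}
If $h=0$, then $Y=\{y_0\}$ and this is a contradiction. So assume $h\ge1$.

The element $u_{i,I}$ acts on $X$ as an involution, and $\pi(u_{i,I})$ maps $\mathcal H_\chi$ onto $\mathcal H_{u_{i,I}\chi}$. Hence, for every set $B$ of vectors representing $\sigma$,
\begin{equation}\label{einv}
|\mu(u_{i,I}B)-\mu(B)|\le2\eps .
\end{equation}
Let $\eta=\delta/(2h\ell)$. For $2\le i\le2h+1$, let $B_i$ be the set of $\chi$ representing $\sigma$ such that $|\phi_\chi(y)-\phi_\chi(\su_iy)|>\eta$ for some $y\in Y$.

Fix $\chi$ and $y$, and let $I$ be a uniformly random set of sites. Since $\su_i^2=1$,
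\[
\phi_{u_{i,I}\chi}(y)-\phi_{u_{i,I}\chi}(\su_iy)=\frac1m\sum_x\pm\,d_x,
\qquad d_x=\frac12\sum_\nu\big(\chi(x,\nu,y)-\chi(x,\nu,\su_iy)\big),
\]
where the sign is $-$ exactly when $x\in I$. The signs are independent and $|d_x|\le1$. Hoeffding's inequality, a union bound over $y$, and \eqref{eszero} give
\[
\mathbb P(u_{i,I}\chi\in B_i)\le2|Y|e^{-m\eta^2/2}\le\frac1{8h}.
\]
Integrating over $\chi$ shows that $\mu(u_{i,I}B_i)\le\frac1{8h}$ for some $I$. Since $2\eps<2\sqrt\delta\le\frac1{8h}$, \eqref{einv} yields $\mu(B_i)\le\frac1{4h}$. So the union of the $2h$ sets $B_i$ has measure at most $\frac12$.

If $\chi$ is outside this union, then $\phi_\chi(y_0)\ge\phi_\chi(y)-h\ell\eta$ for all $y$. Averaging over $y$ gives $\phi_\chi(y_0)\ge\delta/2$. The integral in \eqref{esmall} is therefore at least $\delta/4$, a contradiction.
\end{proof}

\subsection{Embeddings of the central involutions}

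\begin{prop}\label{pLp}
If $F:G\to L^p$ is $1$-Lipschitz, with $1\le p<\infty$, then $\rho_F(|\zeta_s|)\le C_pk_s$ for all $s\geq s_0$.
\end{prop}
\begin{proof}
Write $\zeta=\zeta_s$, and call a function $f$ on $G$ \emph{odd} if $R_\zeta f=-f$. Since $\zeta$ is central, the odd functions in $\ell^2(G;L^2)$ form a representation to which Lemma \ref{lgap} applies. The Mazur map from $\ell^p(G;L^p)$ to $\ell^2(G;L^2)$ commutes with translations and preserves oddness. By its uniform continuity, there is a $c_p>0$, independent of $s$, such that
\begin{equation}\label{eLp}
\max_{g\in K_s}\|R_gf-f\|_p\ge c_p\|f\|_p\qquad\text{for every odd }f\in\ell^p(G;L^p).
\end{equation}

The function $f(x)=F(x\zeta)-F(x)$ is odd and satisfies $\rho_F(|\zeta|)\le\|f(x)\|\le|\zeta|$. Since $\zeta$ is central, it also satisfies $\|f(xg)-f(x)\|\le2|g|$. Let $A$ be a finite non-empty set with $A\zeta=A$. Applying \eqref{eLp} to $\mathbf 1_Af$ gives
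\[
c_p^p\,\rho_F(|\zeta|)^p\,|A|\le(8m)^p|A|+|\zeta|^p\max_{g\in K_s}|Ag^{-1}\triangle A| .
\]
Let $A=A'\cup A'\zeta$, where $A'$ runs through a right F\o lner sequence. In the limit, $c_p\,\rho_F(|\zeta|)\le8m=8Nk_s$.
\end{proof}

In a Hilbert space, the different scales can be summed.

\begin{prop}\label{psq}
Every Hilbertian cocycle $b$ of $G$ satisfies
\[
\sum_{s\ge s_0}\frac{\|b(\zeta_s)\|^2}{k_s^2}\le C\sum_{g\in S}\|b(g)\|^2 .
\]
\end{prop}
\begin{proof}
Let $\pi$ be the underlying representation. The $\zeta_s$ are central involutions, so the operators
\[
\Pi_s=\frac{1-\pi(\zeta_s)}2\prod_{s_0\le s'<s}\frac{1+\pi(\zeta_{s'})}2
\]
are mutually orthogonal projections commuting with $\pi$. Each $b_s=\Pi_sb$ is a cocycle. Put $\beta_s^2=\sum_{g\in S}\|b_s(g)\|^2$. Then $\sum_s\beta_s^2\le\sum_{g\in S}\|b(g)\|^2$.

On the range of $\Pi_s$ one has $\pi(\zeta_s)=-\mathrm{Id}$. Expanding $b_s(g\zeta_s)=b_s(\zeta_sg)$ gives
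\[
b_s(g)=\xi_s-\pi(g)\xi_s,\qquad\text{where }\xi_s=\tfrac12b_s(\zeta_s).
\]
By Lemma \ref{lgap}, $\|\xi_s\|\le Ck_s\beta_s$. Hence $\|b_s(g)\|\le2Ck_s\beta_s$ for all $g\in G$.

From $b(\zeta_s^2)=0$ one gets $(1+\pi(\zeta_s))b(\zeta_s)=0$. Since
\[
\sum_{s_0\le s'\le s}\Pi_{s'}=1-\prod_{s_0\le s'\le s}\frac{1+\pi(\zeta_{s'})}2,
\]
it follows that $b(\zeta_s)=\sum_{s'\le s}b_{s'}(\zeta_s)$, and this sum is orthogonal. Therefore
\[
\sum_s\frac{\|b(\zeta_s)\|^2}{k_s^2}\le C\sum_s\sum_{s'\le s}9^{s'-s}\beta_{s'}^2\le\frac98\,C\sum_{s'}\beta_{s'}^2 .\qedhere
\]
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{tup}(b) and (c)]
Put $t_s=c\,k_s^{2+\kappa}/s$ if $\kappa>0$, and $t_s=c\,k_s^2$ if $\kappa=0$. By Lemma \ref{llength}, $t_s\le|\zeta_s|$ if $c$ is small. The ratios $t_s/t_{s-1}$ lie in $[\frac92,3^{2+\kappa}]$. For $s$ large and $t\in[t_{s-1},t_s]$, one has
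\[
\psi(t)\asymp k_s\qquad\text{and}\qquad\rho_F(t)\le\rho_F(|\zeta_s|).
\]
So (b) follows from Proposition \ref{pLp} for large $t$, and it is trivial for bounded $t$.

For (c), use amenability to get a cocycle $b$ with $\|b(g)\|\ge\rho_F(|g|)$. For $s$ large, the integral over $[t_{s-1},t_s]$ is at most $C\|b(\zeta_s)\|^2/k_s^2$. These terms are summable by Proposition \ref{psq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}]
If a group has $\overline\gamma\le\gamma$, then Theorem \ref{tlow} applies to it with every exponent $\gamma'\in(\gamma,1)$. This gives $\alpha\ge\ag$. For $G_\gamma$, Theorem \ref{tup}(a) gives $\overline\gamma\le\gamma$. Together with (b), this yields $\ag\le\alpha\le\alpha_p^*\le\ag$.

It remains to bound $\underline\gamma(G_\gamma)$ from below. Apply (b) to the cocycle $b_n$ of Lemma \ref{lone}, at $t=2\sqrt{n(\Phi(n)+\ln4)}$. Since $t\le Cn$,
\[
\big(n/\Phi(n)\big)^{1/2}\le C\big(n\Phi(n)\big)^{\ag/2}(\ln n)^{\ag}.
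\]
As $(1-\ag)/(1+\ag)=\gamma$, this reads $\Phi(n)\ge c\,n^\gamma(\ln n)^{\gamma-1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cod}]
Changing the generating set only affects the constants in Theorem \ref{tup}(a), in the lower bound on $|\zeta_s|$, and in the second inequality of Lemma \ref{lgap}. So for any generating set, and any $f\in\ell^2G$ with $R_{\zeta_s}f=-f$,
\[
\langle(1-\mathsf P)f,f\rangle=\frac1{4|S|}\sum_{g\in S}\|R_gf-f\|^2\ge\frac{c_0}{k_s^2}\|f\|^2
\]
for some $c_0>0$. Such $f$ form a $\mathsf P$-invariant subspace, on which $\mathsf P$ has spectrum in $[0,1-c_0/k_s^2]$. Taking $f=\delta_e-\delta_{\zeta_s}$ gives
\[
P^{(n)}(e)-P^{(n)}(\zeta_s)=\tfrac12\langle\mathsf P^nf,f\rangle\le e^{-c_0n/k_s^2}.
\]
Let $\Psi(n)$ be the upper bound in Theorem \ref{tup}(a). For large $n$, take the largest $s$ such that $c_0n/k_s^2\ge\Psi(n)+\ln2$. Then $P^{(n)}(\zeta_s)\ge\frac12P^{(n)}(e)$ and $k_s^2\asymp n/\Psi(n)$. By Lemma \ref{llength}, $|\zeta_s|\ge c\,n^{(1+\gamma)/2}/\ln n$.
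\end{proof}

\section{Known values and remaining questions}\label{stab}

The table compares the optimal bound with some groups for which both exponents are known.

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|c|c|c|l}
Group & $\overline\gamma$ & $\alpha$ & $\alpha_{\overline\gamma}$ & References\\ \hline\hline
$\zz\wr\zz$ & $\frac13$ & $\frac23$ & $\frac12$ & \cite{PSC2,ANP}\\
$(\zz/2)\wr\zz^d$, $d\ge2$ & $\frac d{d+2}$ & $\frac12$ & $\frac1{d+1}$ & \cite{PSC2,NP}\\
Diagonal products, dihedral lamps & $\frac13$ & $[\frac23,1]$ & $\frac12$ & \cite{BZ}\\
Diagonal products, expander lamps & $\gamma>\frac13$ & $\frac{1-\gamma}{2\gamma}$ & $\frac{1-\gamma}{1+\gamma}$ & \cite{BZ}\\ \hline
$G_\gamma$ & $\gamma\ge\frac13$ & $\frac{1-\gamma}{1+\gamma}$ & $\frac{1-\gamma}{1+\gamma}$ & Theorem \ref{tmain}
\end{tabular}
\end{center}

The logarithms in Theorem \ref{tup} have a single origin: a lamp which costs $2k$ steps to turn has entropy $\ln(4k)$. This leaves two questions.

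\begin{ques}
Does Theorem \ref{tlow} remain true with $(t\ln t)^{\ag}$ in place of $t^{\ag}$ (and the integral starting at $2$)? For $\gamma>\frac13$, Theorem \ref{tup} shows that the resulting condition would be necessary and sufficient.
\end{ques}

\begin{ques}
The lower bound on the return probability of $G_{1/3}$ matches the return probability of $\zz\wr\zz$. Is there a group with $\alpha=\frac12$ and $P^{(n)}(e)\ge e^{-Cn^{1/3}}$, with no logarithmic correction?
\end{ques}

\begin{thebibliography}{99}

\bibitem{Aus} T.~Austin, Amenable groups with very poor compression into Lebesgue spaces, \emph{Duke Math. J.} \textbf{159}:187--222, 2011.

\bibitem{ANP} T.~Austin, A.~Naor and Y.~Peres, The wreath product of $\zz$ with $\zz$ has Hilbert compression exponent $2/3$, \emph{Proc. Amer. Math. Soc.} \textbf{137}:85--90, 2009.

\bibitem{BFGM} U.~Bader, A.~Furman, T.~Gelander and N.~Monod, Property (T) and rigidity for actions on Banach spaces, \emph{Acta Math.} \textbf{198}:57--105, 2007.

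\bibitem{BM} L.~Bazzi and S.~Mitter, Some randomized code constructions from group actions, \emph{IEEE Trans. Inform. Theory} \textbf{52}:3210--3219, 2006.

\bibitem{BL} Y.~Benyamini and J.~Lindenstrauss, \emph{Geometric nonlinear functional analysis, Vol.~1}, American Mathematical Society, 2000.

\bibitem{BZ} J.~Brieussel and T.~Zheng, Speed of random walks, isoperimetry and compression of finitely generated groups, \emph{Ann. of Math.} \textbf{193}:1--105, 2021. Numbering as in arXiv:1510.08040.

\bibitem{CS} A.~R.~Calderbank and P.~Shor, Good quantum error-correcting codes exist, \emph{Phys. Rev. A} \textbf{54}:1098--1105, 1996.

\bibitem{Car} T.~K.~Carne, A transmutation formula for Markov chains, \emph{Bull. Sci. Math. (2)} \textbf{109}:399--405, 1985.

\bibitem{CTV} Y.~de~Cornulier, R.~Tessera and A.~Valette, Isometric group actions on Hilbert spaces: growth of cocycles, \emph{Geom. Funct. Anal.} \textbf{17}:770--792, 2007.

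\bibitem{For} G.~D.~Forney, \emph{Concatenated codes}, MIT Press, 1966.

\bibitem{Gou} A.~Gournay, The Liouville property and Hilbertian compression, \emph{Ann. Inst. Fourier} \textbf{66}:2435--2454, 2016. arXiv:1403.1195.

\bibitem{KN} S.~Khot and A.~Naor, Nonembeddability theorems via Fourier analysis, \emph{Math. Ann.} \textbf{334}:821--852, 2006.

\bibitem{NP} A.~Naor and Y.~Peres, $L_p$ compression, traveling salesmen, and stable walks, \emph{Duke Math. J.} \textbf{157}:53--108, 2011.

\bibitem{PZ} Y.~Peres and T.~Zheng, On groups, slow heat kernel decay yields Liouville property and sharp entropy bounds, arXiv:1609.05174.

\bibitem{PSC1} C.~Pittet and L.~Saloff-Coste, On the stability of the behavior of random walks on groups, \emph{J. Geom. Anal.} \textbf{10}:713--737, 2000.

\bibitem{PSC2} C.~Pittet and L.~Saloff-Coste, On random walks on wreath products, \emph{Ann. Probab.} \textbf{30}:948--977, 2002.

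\bibitem{SCZ} L.~Saloff-Coste and T.~Zheng, Random walks and isoperimetric profiles under moment conditions, arXiv:1501.05929.

\bibitem{Sha} Y.~Shalom, Bounded generation and Kazhdan's property (T), \emph{Publ. Math. IH\'ES} \textbf{90}:145--168, 1999.

\bibitem{Tes} R.~Tessera, Asymptotic isoperimetry on groups and uniform embeddings into Banach spaces, \emph{Comment. Math. Helv.} \textbf{86}:499--535, 2011.

\bibitem{Woe} W.~Woess, \emph{Random walks on infinite graphs and groups}, Cambridge University Press, 2000.

\end{thebibliography}
\end{document}
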